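\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}

\title{A Short Construction of Iterated Spans and Their Duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Haugseng's theorem that iterated spans in an
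  $\infty$-category with finite limits form a symmetric monoidal
  $(\infty,n)$-category in which every object is fully dualizable. The
  same proof treats spans with local systems in an internal
  $(\infty,n)$-category, and it does not require the ambient
  $\infty$-category to be an $\infty$-topos.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The aim of this paper is to simplify the proof of the main results of
Haugseng~\cite{Hau18}: the construction of the symmetric monoidal
$(\infty,n)$-categories of iterated spans, with and without local
systems, and the full dualizability of their objects. We prove these
results from the definitions, assuming none of the lemmas of that paper.

\subsection{Field Theories and Iterated Spans}
In a classical field theory, the fields on a cobordism restrict to its two
ends and so form a span. Cobordisms with corners lead to spans between
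spans, and so on. The following theorem supplies a target for such
theories.

\begin{thm}[Haugseng]\label{thm:plain}
  Let $\X$ be an $\infty$-category with finite limits and let $n\geq 1$.
  There is an $(\infty,n)$-category $\Span_n(\X)$ with these properties:
  \begin{enumerate}[(i)]
  \item It has the same objects as $\X$. Its $1$-morphisms are spans,
    composed by pullback.
  \item $\Span_n(\X)(x,y)\simeq\Span_{n-1}(\X_{/x\times y})$, where
    $\Span_0$ means the underlying space.
  \item The product of $\X$ makes it symmetric monoidal.
  \item It has duals. In particular, each of its objects is fully
    dualizable.
  \end{enumerate}
\end{thm}

Granting the Cobordism Hypothesis~\cite{Lur09}, each object of $\X$
therefore determines a framed extended field theory.

\subsection{Local Systems}
Let $D$ be an $(\infty,n)$-category internal to $\X$. Each $x\in\X$ then
has an $(\infty,n)$-category $D(x):=\Map_\X(x,D)$ of \emph{local systems},
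and each $f\colon z\to x$ gives a functor $f^*\colon D(x)\to D(z)$. We
obtain Theorem~\ref{thm:plain} as the case $D=*$ of the next result.

\begin{thm}\label{thm:main}
  For $\X$, $n$ and $D$ as above, there is an $(\infty,n)$-category
  $\Span_n(\X;D)$ with these properties:
  \begin{enumerate}[(i)]
  \item An object is a pair $(x,a)$ with $x\in\X$ and $a\in D(x)$. A
    $1$-morphism $(f,g;\alpha)\colon(x,a)\to(y,b)$ is a span
    $x\xleftarrow{f}z\xrightarrow{g}y$ with a label
    $\alpha\colon f^*a\to g^*b$ in $D(z)$. To compose two of these, one
    forms the pullback and composes the restrictions of the labels to it.
  \item The maps from $(x,a)$ to $(y,b)$ form the
    $(\infty,n-1)$-category
    \[ \Span_{n-1}(\X;D_{a,b}),\qquad
       D_{a,b}:=x\times_{D_0}D_1\times_{D_0}y. \]
  \item If $D$ is symmetric monoidal then so is $\Span_n(\X;D)$, with
    \[ (x,a)\otimes(y,b)=(x\times y,\,a\boxtimes b),\qquad
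       a\boxtimes b:=\mathrm{pr}_1^*a\otimes\mathrm{pr}_2^*b, \]
    and the same formula for morphisms.
  \item If every $D(x)$ has adjoints, so does $\Span_n(\X;D)$. If $D$ is
    symmetric monoidal and every $D(x)$ has duals, so does
    $\Span_n(\X;D)$.
  \end{enumerate}
\end{thm}

The hypothesis of (iv) holds in the cases considered by Haugseng:

\begin{cor}[Haugseng]\label{cor:topos}
  Let $\mathcal{S}$ be the $\infty$-category of spaces. If $D$ is a
  symmetric monoidal $(\infty,n)$-category with duals, so is
  $\Span_n(\mathcal{S};D)$. The same holds for $\Span_n(\X;D)$ if $\X$ is
  an $\infty$-topos and $D$ has duals in the internal sense of
  \cite[\S11]{Hau18}.
\end{cor}

\subsection{The Simplifications}
Three observations account for the brevity of the proof.

First, a chain of $m$ spans is indexed by the intervals in $[m]$, but we
index its labels by \emph{all} simplices of $[m]$. This carries the same
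information, and now every simplicial operator acts by restriction. The
coherence of composition, and that of the tensor product, are then
automatic.

Second, $D(x)$ is the fibre over $x$ of the map that forgets labels. This
reduces completeness to the case of unlabelled $1$-fold spans. It also
removes labels from the construction of adjoints, because a labelled span
is a composite of a morphism in a fibre and the images of two unlabelled
spans, each with an identity leg.

Third, for a span with an identity leg the triangle identities need not be
computed. The two triangle composites are invertible for a formal reason,
and this is enough.

These observations replace several parts of \cite{Hau18}: the cofinality
arguments, the right adjoint from $n$-uple to $n$-fold Segal spaces, the
fibrewise slices of coCartesian fibrations, the theory of distributors,
and the use of infinite deloopings and the additivity theorem. Beyond
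basic $\infty$-category theory, Theorems~\ref{thm:plain}
and~\ref{thm:main} use only the three standard facts listed in
\S\ref{sec:background}. The Riehl--Verity theorem on coherent adjunctions,
which \cite{Hau18} also uses, is needed only to check the hypotheses for
Corollary~\ref{cor:topos}.

\subsection{Related Work}
The complete Segal space of spans is due to Barwick~\cite{Bar17}. Its
extension by products of interval posets, the idea of labelling a diagram
by a map to $D$, and the induction on mapping categories all come from
\cite{Hau18}. Spans with local systems were sketched earlier by
Lurie~\cite[\S3.2]{Lur09}.

The closest later work is that of Stefanich~\cite{Ste20}, which treats
spans without local systems. He iterates a $2$-category of spans by change
of enrichment, and obtains adjoints by factoring a span into its two legs.
Our factorization extends his to labelled spans. The recursion in
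\S\ref{sec:diagrams} is a form of the same iteration that needs no enriched
category theory; compare also Li-Bland~\cite{LB15}, who shows that the span
construction preserves limits. G\"odicke, Ho and Stern~\cite{GHS26}
construct a complicial model. They derive its monoidal structure from
preservation of products, which is also the principle behind ours.
Kern~\cite{Ker24} and Riva~\cite{Riv24,Riv26} generalize Haugseng's
construction, and Haugseng and Nikolaus~\cite[\S5.4]{HN26} take it as input
for their study of unfolding.

The adjunction between intervals and simplices in \S\ref{sec:labels} is a
form of the active--inert factorization. Related comparisons appear in
\cite[\S3]{Hau21} and \cite{HK22}. Lemma~\ref{lem:triangle} is folklore,
and the self-duality given by the diagonal is standard. What we contribute
is the way these devices are combined to handle local systems. We do not
revisit the application to Lagrangian correspondences in \cite{Hau18}.

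\subsection{Overview}
After fixing terminology in \S\ref{sec:background}, we define diagrams of
spans in \S\ref{sec:diagrams} and label them in \S\ref{sec:labels}.
Completeness is proved in \S\ref{sec:complete}, which finishes parts
(i)--(iii) of Theorem~\ref{thm:main}. Part (iv) is proved in
\S\ref{sec:duals} and Corollary~\ref{cor:topos} in \S\ref{sec:topos}.

\section{Background and Notation}\label{sec:background}
In this section we fix our model of $(\infty,n)$-categories and record one
lemma about fibres. We write $\iota\Y$ for the underlying space of an
$\infty$-category $\Y$, and we enlarge the universe when $\X$ is large. A
map in $\Delta$ is \emph{inert} if it is the inclusion of an interval, and
a map in $\Delta^{\times n}$ is inert if all its components are.

\begin{defn}
  A \emph{$0$-fold Segal object} of an $\infty$-category with finite limits
  is an object. An \emph{$n$-fold Segal object} is a simplicial object $Z$
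  in $(n-1)$-fold Segal objects such that $Z_0$ is constant and the maps
  $Z_m\to Z_1\times_{Z_0}\cdots\times_{Z_0}Z_1$ are equivalences.
\end{defn}

These conditions are stable under limits. They \emph{involve only inert
maps}, since a multisimplicial object is constant exactly when restriction
to each vertex is an equivalence. For objects $x,y$ of an $n$-fold Segal
space $Z$, we write $Z(x,y)$ for the fibre of $Z_1\to Z_0\times Z_0$.

\begin{defn}
  Let $E$ be the nerve of the contractible groupoid with two objects. A
  Segal space $Z$ is \emph{complete} if $Z_0\to\Map(E,Z)$ is an
  equivalence. An $n$-fold Segal space $Z$ is \emph{complete}, or an
  \emph{$(\infty,n)$-category}, if the $n$ Segal spaces
  $Z_{1,\ldots,1,\bullet,0,\ldots,0}$ are complete; see \cite{BSP21}. An
  \emph{$(\infty,n)$-category internal to $\X$} is an $n$-fold Segal object
  $D$ of $\X$ such that every $D(x)$ is complete. In either setting, a
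  \emph{symmetric monoidal} structure is a commutative monoid structure.
\end{defn}

Constant objects are complete, and completeness is stable under limits. In
particular $Z(x,y)$ is complete if $Z$ is.

\begin{defn}[{\cite[\S2.3]{Lur09}}]
  For $n\leq1$, every $(\infty,n)$-category \emph{has adjoints}. For
  $n\geq2$, we say $Z$ \emph{has adjoints} if every $1$-morphism has a left
  and a right adjoint in the homotopy bicategory and every $Z(x,y)$ has
  adjoints. A symmetric monoidal $Z$ \emph{has duals} if it has adjoints
  and every object is dualizable in the homotopy category. In that case
  all its objects are fully dualizable.
\end{defn}

We use the following facts.
\begin{enumerate}[(F1)]
\item For a Segal space $Z$, the map $\Map(E,Z)\to Z_1$ is the inclusion of
  the components of invertible morphisms \cite[Theorem~6.2]{Rez01}.
\item If every functor from a full subcategory $\Lambda\subseteq\Sigma$ to
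  $\Y$ has a pointwise right Kan extension to $\Sigma$, then restriction is
  an equivalence from the $\infty$-category of these extensions to
  $\Fun(\Lambda,\Y)$ \cite[Proposition~4.3.2.15]{HTT}.
\item If $\Y$ has finite products and $d$ is a commutative monoid in $\Y$,
  then $\Y_{/d}$ is symmetric monoidal, with tensor product
  $y\times y'\to d\times d\to d$. The forgetful functor to $\Y$ is
  symmetric monoidal, and the construction is natural for functors
  preserving finite products \cite[\S2.2.2]{HA}.
\end{enumerate}

\begin{lemma}\label{lem:fibres}
  Let $Z\to B$ be a map of $n$-fold Segal spaces whose fibre $Z^b$ over
  each object $b$ is complete.
  \begin{enumerate}[(i)]
  \item If $n=1$ and $B$ is complete, then $Z$ is complete.
  \item If $B$ is constant, then $Z$ is complete. If moreover every $Z^b$
    has adjoints, then so does $Z$.
  \end{enumerate}
\end{lemma}
\begin{proof}
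  In (i), the map $Z_0\to\Map(E,Z)$ lies over the equivalence
  $B_0\to\Map(E,B)$. On the fibres over $b$ it is the equivalence
  $Z^b_0\to\Map(E,Z^b)$, so it is an equivalence. For completeness in (ii),
  apply (i) to each $Z_{1,\ldots,1,\bullet,0,\ldots,0}$. Finally, since $B$
  is constant, every $k$-morphism of $Z$ is the image of a $k$-morphism of
  some $Z^b$, and functors preserve adjunctions.
\end{proof}

\section{Diagrams of Iterated Spans}\label{sec:diagrams}
In this section we define composable systems of iterated spans and prove
that they form an $n$-fold Segal object.

Let $\Sigma^m$ be the poset of intervals $[i,j]$, $0\le i\le j\le m$, with
an arrow from each interval to each of its subintervals. A map $\phi$ in
$\Delta$ acts by $[i,j]\mapsto[\phi(i),\phi(j)]$. For
$I=(m_1,\ldots,m_n)$ put
$\Sigma^I=\Sigma^{m_1}\times\cdots\times\Sigma^{m_n}$. This poset has an
initial object. Hence the constant diagrams form a full subcategory of
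$\Fun(\Sigma^I,\X)$ equivalent to $\X$, and they are the diagrams that
invert every arrow.

\begin{defn}\label{defn:adm}
  We define the full subcategory $\A_I\subseteq\Fun(\Sigma^I,\X)$ of
  \emph{admissible} diagrams by recursion on $n$. For $n=0$ it is $\X$. For
  $I=(m,J)$ it consists of the functors $A\colon\Sigma^m\to\A_J$, written
  $[i,j]\mapsto A_{ij}$, such that
  \begin{enumerate}[(a)]
  \item each $A_{ii}$ is a constant diagram;
  \item $A_{ik}\to A_{ij}\times_{A_{jj}}A_{jk}$ is an equivalence for all
    $i\leq j\leq k$.
  \end{enumerate}
\end{defn}

By induction, $\A_I$ contains the constant diagrams and is closed under
pointwise finite limits. The $\A_I$ are also preserved by restriction along
every map in $\Delta^{\times n}$. Indeed, a monotone map in the first
variable takes vertices to vertices and ordered triples to ordered triples,
while restriction in the other variables preserves constants and pullbacks.

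\begin{propn}\label{propn:adm}
  The functor $I\mapsto\A_I$ is an $n$-fold Segal object in
  $\infty$-categories.
\end{propn}
\begin{proof}
  By induction on $k-i$, condition (b) is equivalent to the condition that
  \[ A_{ik}\longrightarrow A_{i,i+1}\times_{A_{i+1,i+1}}\cdots
     \times_{A_{k-1,k-1}}A_{k-1,k} \]
  is an equivalence for all $i<k$. This says that $A$ is right Kan extended
  from the zigzag $\Lambda^m\subseteq\Sigma^m$ of intervals with
  $j-i\leq1$. By (F2), the diagrams satisfying (b) form the
  $\infty$-category $\Fun(\Lambda^m,\A_J)$. The nerve of $\Lambda^m$
  consists of $m$ copies of the nerve of $\Sigma^1$ glued end to end, and
  (a) concerns only their ends. This proves the Segal condition in $m$.
  Next,
  \[ \A_{0,J}\simeq\X,\qquad
     \A_{1,J}\simeq\Fun(\Sigma^1,\A_J)\times_{\A_J\times\A_J}(\X\times\X). \]
  The first is constant in $J$. The second is an $(n-1)$-fold Segal object
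  by induction, since $\Fun(\Sigma^1,-)$ preserves limits. Hence so is
  $\A_{m,\bullet}$, which is a limit of these.
\end{proof}

\section{Iterated Spans with Local Systems}\label{sec:labels}
In this section we construct $\Span_n(\X;D)$ as an $n$-fold Segal space.
Here $D$ may be any $n$-fold Segal object of $\X$.

Let $K_I=(\Delta^{\times n}_{/I})^{\op}$. By composition of maps, $K_I$ is
functorial in $I$ as a category over $(\Delta^{\times n})^{\op}$. We keep
the name $D$ for the restriction of $D$ to $K_I$. Define functors
\[ r\colon K_I\to\Sigma^I,\qquad u\colon\Sigma^I\to K_I \]
in each variable as follows: $r$ sends $\sigma\colon[p]\to[m]$ to
$[\sigma(0),\sigma(p)]$, and $u$ sends an interval to its inclusion into
$[m]$. Then $r$ is natural for all maps in $\Delta^{\times n}$, and $u$ is
natural for inert maps.

\begin{defn}\label{defn:span}
  Let $\Span_n(\X;D)_I$ be the space of admissible diagrams $A\in\A_I$
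  equipped with a natural transformation $Ar\to D$. That is,
  \[ \Span_n(\X;D)_I:=
     \iota\bigl(\A_I\times_{\Fun(K_I,\X)}\Fun(K_I,\X)_{/D}\bigr). \]
  This is contravariant in $I$ by restriction, and covariant in $D$. We put
  $\Span_n(\X):=\Span_n(\X;*)=\iota\A_\bullet$.
\end{defn}

\begin{propn}\label{propn:segal}
  $\Span_n(\X;D)$ is an $n$-fold Segal space with properties (i)--(iii) of
  Theorem~\ref{thm:main}.
\end{propn}

The proof rests on the fact that labels are determined by their values on
intervals.

\begin{lemma}\label{lem:labels}
  The functor $r^*\colon\Fun(\Sigma^I,\X)\to\Fun(K_I,\X)$ is fully faithful
  and left adjoint to $u^*$. In particular, restriction along $u$ is an
  equivalence
  \[ \Map(Ar,D)\simeq\Map(A,Du). \]
\end{lemma}
\begin{proof}
  A simplex $\sigma$ factors through an interval exactly when that interval
  contains $r(\sigma)$, and the factorization is then unique. Thus
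  $u\dashv r$, with unit $\id=ru$. Precomposition gives an adjunction
  $r^*\dashv u^*$ with invertible unit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propn:segal}]
  The diagram $Du$ is admissible, by induction on $n$: condition (a) is the
  constancy of $D_0$, and (b) follows from the Segal condition for $D$.
  Lemma~\ref{lem:labels} therefore gives equivalences
  \begin{equation}\label{eq:slice}
    \Span_n(\X;D)_I\simeq\iota\bigl((\A_I)_{/Du}\bigr),
  \end{equation}
  natural for inert maps. The functor $(\Y,d)\mapsto\iota(\Y_{/d})$ on
  pointed $\infty$-categories preserves limits, as it is corepresented by
  $([1],1)$. The conditions defining an $n$-fold Segal object involve only
  inert maps, so they pass from $\A_\bullet$
  (Proposition~\ref{propn:adm}) to $\Span_n(\X;D)$.

  (i) Set all indices after the first equal to $0$. For $m=0,1$,
  formula~\eqref{eq:slice} is the stated description of objects and
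  $1$-morphisms. For $m=2$ we have
  $A_{02}\simeq A_{01}\times_{A_{11}}A_{12}$. The component of $Ar\to D$ at
  $\id_{[2]}$ is a $2$-simplex of $D(A_{02})$. By naturality, its short
  edges are the restrictions of the labels on $A_{01}$ and $A_{12}$, and
  its long edge is the label of the composite span.

  (ii) Apply the adjunction of Lemma~\ref{lem:labels} in the first variable
  only, and use the full faithfulness of $r^*$ in the others. This
  identifies $\Span_n(\X;D)_{1,J}$, naturally for all maps in $J$, with the
  space of diagrams
  \[
  \begin{tikzcd}[row sep=small]
    A_{00}r \arrow[d] & A_{01}r \arrow[l] \arrow[r] \arrow[d]
      & A_{11}r \arrow[d] \\
    D_0 & D_1 \arrow[l] \arrow[r] & D_0
  \end{tikzcd}
  \]
  in $\Fun(K_J,\X)$, where $A_{01}\in\A_J$ and $A_{00},A_{11}$ are
  constant. The outer columns are the source and target. Once they are
  fixed to be $a\colon x\to D_0$ and $b\colon y\to D_0$, the rest of the
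  diagram amounts to $A_{01}$ together with a map
  $A_{01}r\to x\times_{D_0}D_1\times_{D_0}y$. The space of these data is
  $\Span_{n-1}(\X;D_{a,b})_J$. This identification is natural in $J$
  because restriction preserves fibre products.

  (iii) Give $\A_I$ and $\Fun(K_I,\X)$ their Cartesian monoidal structures.
  The functor $r^*$ and all restriction functors preserve finite products,
  and the commutative monoids $D\in\Fun(K_I,\X)$ are restrictions of a
  single one. By (F3), the fibre product in Definition~\ref{defn:span} is
  one of symmetric monoidal $\infty$-categories, functorially in $I$.
  Applying $\iota$ makes $\Span_n(\X;D)$ a commutative monoid with the
  stated tensor product.
\end{proof}

We need two further consequences of the definition.

\begin{lemma}\label{lem:special}
  Let $x\in\X$.
  \begin{enumerate}[(i)]
  \item The fibre of $\Span_n(\X;D)\to\Span_n(\X)$ over $x$ is $D(x)$.
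  \item Regarding $x$ as a constant $n$-fold Segal object, we have
    $\Span_n(\X;x)\simeq\Span_n(\X_{/x})$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  In degree $I$, the fibre in (i) is the space of maps from the constant
  diagram $x$ to $D$, namely $\lim_{K_I}D(x)$. The natural map
  $D(x)_I\to\lim_{K_I}D(x)$ is an equivalence because $\id_I$ is initial in
  $K_I$. For (ii), since $r^*$ is fully faithful, a map $Ar\to x$ is the
  same as a lift of $A$ to $\X_{/x}$. The functor $\X_{/x}\to\X$ preserves
  and detects pullbacks and equivalences, so the lift is admissible exactly
  when $A$ is.
\end{proof}

\section{Completeness}\label{sec:complete}
In this section we show that the construction yields
$(\infty,n)$-categories. From now on every $D(x)$ is assumed complete.

\begin{propn}\label{propn:complete}
  The $n$-fold Segal space $\Span_n(\X;D)$ is complete.
\end{propn}

We first treat Barwick's case, and then check that our hypotheses on $D$
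pass to $D_{a,b}$.

\begin{lemma}\label{lem:invertible}
  A span is invertible in $\Span_1(\X)$ if and only if both its legs are
  equivalences. The Segal space $\Span_1(\X)$ is complete.
\end{lemma}
\begin{proof}
  Let $x\xleftarrow{f}z\xrightarrow{g}y$ have inverse
  $y\xleftarrow{h}z'\to x$. The left legs of the two composites,
  \[ z\times_yz'\xrightarrow{p}z\xrightarrow{f}x,\qquad
     z'\times_xz\to z'\xrightarrow{h}y, \]
  are equivalences. The first shows that $p$ has a left inverse. The second
  shows that $h$ has a right inverse, and hence so does its base change
  $p$. Thus $p$ is an equivalence, and therefore $f$ is one. The same holds
  for $g$ by symmetry. Conversely, the spans whose legs are equivalences
  are the constant diagrams, that is, the identity morphisms. So the
  degeneracy identifies $\iota\X$ with the space of invertible spans, and
  (F1) gives completeness.
\end{proof}

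\begin{lemma}\label{lem:inherit}
  For objects $(x,a)$ and $(y,b)$ and any $z\in\X$, the $(n-1)$-fold Segal
  space $D_{a,b}(z)$ is complete. It has adjoints if $D(z)$ does.
\end{lemma}
\begin{proof}
  It maps to the constant object $\Map(z,x\times y)$, and the fibre over
  $(f,g)$ is $D(z)(f^*a,g^*b)$. Apply Lemma~\ref{lem:fibres}(ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propn:complete}]
  Write $Z=\Span_n(\X;D)$. We use induction on $n$, the case $n=0$ being
  vacuous. The map $Z_{\bullet,0,\ldots,0}\to\Span_1(\X)$ has complete
  target by Lemma~\ref{lem:invertible} and complete fibres by
  Lemma~\ref{lem:special}(i). The map $Z_1\to Z_0\times Z_0$ has constant
  target, and its fibres $\Span_{n-1}(\X;D_{a,b})$ are complete by
  Lemma~\ref{lem:inherit} and induction. By Lemma~\ref{lem:fibres}, both
  $Z_{\bullet,0,\ldots,0}$ and $Z_1$ are complete, which means that $Z$ is.
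\end{proof}

\section{Full Dualizability}\label{sec:duals}
In this section we prove Theorem~\ref{thm:main}(iv), starting with
adjoints.

\begin{propn}\label{propn:adjoints}
  If every $D(x)$ has adjoints, then $\Span_n(\X;D)$ has adjoints.
\end{propn}

The proof uses two lemmas. We omit associators and unitors from the
notation.

\begin{lemma}\label{lem:triangle}
  In a bicategory, let $\eta\colon\id\to gf$ and $\epsilon\colon fg\to\id$
  be $2$-cells such that $s=\epsilon f\circ f\eta$ and
  $t=g\epsilon\circ\eta g$ are invertible. Then $f\dashv g$.
\end{lemma}
\begin{proof}
  For $1$-morphisms $p,q$ with $fp$ parallel to $q$, consider
  \[ \Phi\colon\Hom(fp,q)\rightleftarrows\Hom(p,gq)\colon\Psi,\qquad
     \Phi(\theta)=g\theta\circ\eta p,\quad
     \Psi(\psi)=\epsilon q\circ f\psi. \]
  The interchange law gives $\Psi\Phi(\theta)=\theta\circ sp$ and
  $\Phi\Psi(\psi)=tq\circ\psi$. Both composites are bijective, so $\Phi$ is
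  bijective. This is the universal property that makes $\eta$ the unit of
  an adjunction.
\end{proof}

\begin{lemma}\label{lem:oneleg}
  Let $n\geq2$ and let $f\colon x\to y$ be a map in $\X$. In $\Span_n(\X)$,
  each of the spans
  \[ f_+=(x\xleftarrow{\id}x\xrightarrow{f}y),\qquad
     f_-=(y\xleftarrow{f}x\xrightarrow{\id}x) \]
  is both left and right adjoint to the other.
\end{lemma}
\begin{proof}
  A $2$-cell of the homotopy bicategory is represented by a span
  $z\leftarrow w\to z'$ in a slice of $\X$. Call it \emph{forward} if its
  left leg is an equivalence, and \emph{backward} if its right leg is. By
  Definition~\ref{defn:adm}(b), vertical composition is composition of
  spans in the slice, and horizontal composition is the termwise fibre
  product over the middle object. Each class is therefore closed under both
  compositions. By Lemma~\ref{lem:invertible} applied to the slices, each
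  class also contains the invertible $2$-cells, including the associators
  and unitors.

  \emph{A forward or backward endomorphism of $f_+$ or $f_-$ is
  invertible.} Indeed, an endomorphism of $f_+$ is a span
  $x\leftarrow w\to x$ over $x\times y$, where both copies of $x$ have
  structure map $(\id,f)$. Projecting to $x$ shows that its legs are
  homotopic in $\X$. If one is an equivalence, so is the other. The same
  argument applies to $f_-$.

  Now $f_-f_+$ is the span $x\leftarrow x\times_yx\to x$ and $f_+f_-$ is
  the span $y\leftarrow x\to y$. The diagonal $x\to x\times_yx$ and the map
  $f\colon x\to y$ define forward $2$-cells
  \[ \id_x\to f_-f_+,\qquad f_+f_-\to\id_y. \]
  Their triangle composites are forward endomorphisms of $f_+$ and $f_-$,
  so they are invertible. Lemma~\ref{lem:triangle} gives $f_+\dashv f_-$.
  The same two maps define backward $2$-cells $f_-f_+\to\id_x$ and
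  $\id_y\to f_+f_-$, which give $f_-\dashv f_+$ in the same way.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propn:adjoints}]
  We use induction on $n$, and may assume $n\geq2$. The mapping categories
  $\Span_{n-1}(\X;D_{a,b})$ have adjoints by Lemma~\ref{lem:inherit} and
  induction. By the rule for composition, a $1$-morphism $(f,g;\alpha)$
  with apex $z$ factors as
  \[ (x,a)\xrightarrow{(f,\id;\id)}(z,f^*a)
     \xrightarrow{(\id,\id;\alpha)}(z,g^*b)
     \xrightarrow{(\id,g;\id)}(y,b). \]
  The middle factor is the image of $\alpha$ under the functor
  $D(z)\to\Span_n(\X;D)$ of Lemma~\ref{lem:special}(i). The local system
  $b$ is a map from the constant object $y$ to $D$, so it induces a functor
  \[ \Span_n(\X_{/y})\simeq\Span_n(\X;y)\longrightarrow\Span_n(\X;D). \]
  The last factor is the image of $g_+$ under this functor, where $g$ is
  regarded as a map to the terminal object of $\X_{/y}$. Likewise, the
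  first factor is the image of $f_-$ under the functor induced by $a$.
  Functors preserve adjunctions, so all three factors have both adjoints,
  by the hypothesis and Lemma~\ref{lem:oneleg}. Hence so does their
  composite.
\end{proof}

\begin{propn}\label{propn:duals}
  Suppose that $D$ is symmetric monoidal and that $a\in D(x)$ has a dual
  $a'$. Then $(x,a')$ is dual to $(x,a)$.
\end{propn}
\begin{proof}
  Let $\eta\colon\mathbf{1}\to a\otimes a'$ and
  $\epsilon\colon a'\otimes a\to\mathbf{1}$ exhibit the duality. Write
  $\delta\colon x\to x^2$ for the diagonal and $\pi\colon x\to *$ for the
  projection. Since $\delta^*$ turns $\boxtimes$ into $\otimes$, we have
  morphisms
  \begin{align*}
    \mathrm{coev}&=(\pi,\delta;\eta)\colon
      (*,\mathbf{1})\to(x,a)\otimes(x,a'),\\
    \mathrm{ev}&=(\delta,\pi;\epsilon)\colon
      (x,a')\otimes(x,a)\to(*,\mathbf{1}).
  \end{align*}
  Tensoring with the identity of $(x,a)$ gives
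  \[ \mathrm{coev}\otimes\id
       =(\mathrm{pr}_2,\delta\times\id;\eta\boxtimes\id),\qquad
     \id\otimes\mathrm{ev}
       =(\id\times\delta,\mathrm{pr}_1;\id\boxtimes\epsilon). \]
  To compose these, consider the diagram of diagonals and projections
  \[
  \begin{tikzcd}[column sep=large]
    x \arrow[r,"\delta"] \arrow[d,"\delta"']
      & x^2 \arrow[r,"\mathrm{pr}_1"] \arrow[d,"\delta\times\id"]
      & x \arrow[d,"\delta"] \\
    x^2 \arrow[r,"\id\times\delta"'] & x^3 \arrow[r,"\mathrm{pr}_{12}"']
      & x^2.
  \end{tikzcd}
  \]
  The right square is a pullback and the horizontal composites are
  identities, so the left square is a pullback. In it, both maps
  $x\to x^3$ are identified with the triple diagonal. Thus
  $(\id\otimes\mathrm{ev})\circ(\mathrm{coev}\otimes\id)$ is the identity
  span of $x$ with label
  \[ \delta^*(\id\boxtimes\epsilon)\circ\delta^*(\eta\boxtimes\id)
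     \simeq(\id_a\otimes\epsilon)\circ(\eta\otimes\id_a)\simeq\id_a. \]
  The same pullback square shows that the other triangle composite is the
  identity span with label
  $(\epsilon\otimes\id_{a'})\circ(\id_{a'}\otimes\eta)\simeq\id_{a'}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:plain} and~\ref{thm:main}]
  Propositions~\ref{propn:segal} and~\ref{propn:complete} give an
  $(\infty,n)$-category satisfying (i)--(iii) of Theorem~\ref{thm:main},
  and Propositions~\ref{propn:adjoints} and~\ref{propn:duals} give (iv).
  For Theorem~\ref{thm:plain}, take $D=*$. Then each $D(x)$ is terminal and
  so has duals. Moreover $D_{a,b}$ is constant at $x\times y$, so
  Lemma~\ref{lem:special}(ii) identifies the mapping categories.
\end{proof}

\section{Local Systems on Spaces and in
\texorpdfstring{$\infty$}{infinity}-Topoi}\label{sec:topos}
In this section we check that the hypotheses of Corollary~\ref{cor:topos}
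imply that of Theorem~\ref{thm:main}(iv). This uses a known closure
property; compare \cite[\S2.1]{HMS19}.

\begin{lemma}\label{lem:limits}
  A limit of $(\infty,n)$-categories with adjoints has adjoints. A limit of
  symmetric monoidal $(\infty,n)$-categories with duals has duals.
\end{lemma}
\begin{proof}
  Let $\mathrm{Adj}$ be the free $2$-category on an adjunction. By Riehl
  and Verity \cite[\S\S4.3--4.4]{RV16}, for an $(\infty,2)$-category $Z$
  the two evaluation maps $\Map(\mathrm{Adj},Z)\to Z_{1,0}$ are the
  inclusions of the components of left adjoints and of right adjoints. So
  all $1$-morphisms have both adjoints exactly when these two maps are
  equivalences, a condition stable under limits. The mapping categories of
  a limit are limits of mapping categories, so the first claim follows by
  induction. For the second, an object in a limit of symmetric monoidal
  $\infty$-categories is dualizable if all its images are
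  \cite[Proposition~4.6.1.11]{HA}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:topos}]
  For a space $x$, the $(\infty,n)$-category $D(x)$ is the limit of the
  constant diagram on $x$ with value $D$. It has duals by
  Lemma~\ref{lem:limits}.

  Now let $\X$ be an $\infty$-topos, and suppose that an internal
  $(\infty,k)$-category $C$, with $k\geq2$, has adjoints in the sense of
  \cite[\S11]{Hau18}. That definition asks first that the two maps from the
  object of adjunctions in $C$ to $C_{1,0,\ldots,0}$ be equivalences.
  Applying $\Map(x,-)$ shows that every $1$-morphism of $C(x)$ has both
  adjoints. It also asks, recursively, that every base change of
  $C_1\to C_0\times C_0$ along a map in $\X$ have adjoints; this includes
  $C_1$ itself. By induction on $k$, then, $C_1(x)$ has adjoints. The
  mapping categories of $C(x)$ are the fibres of
  $C_1(x)\to C_0(x)\times C_0(x)$, so they have adjoints by
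  Lemma~\ref{lem:limits}. Thus $C(x)$ has adjoints.

  Finally, $D$ has duals in the internal sense if its completed delooping
  $C$ has adjoints. Completion is fully faithful, so $D(x)$ is the monoidal
  $(\infty,n)$-category of endomorphisms of the base point of $C(x)$. It
  therefore has duals, and Theorem~\ref{thm:main}(iv) applies.
\end{proof}

\end{document}
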